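\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hr}{\hat\rho}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\YB}{\mathrm{YB}}

\title{Yang-Baxter deformations of set-theoretic solutions}
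\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisermann showed that every deformation of the Yang-Baxter operator of a rack
is gauge-equivalent to a quasi-diagonal one, and asked what happens for other
set-theoretic solutions. We show that the literal extension is false, and that
it becomes true once behavioural equivalence is defined for words instead of
elements. The resulting normal form exists for all finite bijective solutions,
and many infinite ones, over every complete ring. It is unique up to
quasi-diagonal gauge transformations, and it is optimal for finite biracks.
For these we also calculate Yang-Baxter cohomology in all degrees in the
non-modular case, and prove that over $\C$ the classical Yang-Baxter equation
is the only obstruction to integration. As an application, a finite involutive
birack deforms to a Hecke operator if and only if it is $2$-reductive.
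\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Motivation and background}

Set-theoretic solutions of the Yang-Baxter equation were proposed as an object
of study by Drinfel'd \cite{Dr}. The structure theory of the non-degenerate
ones, also called biracks, was founded in \cite{ESS,LYZ,So}. After
linearization, such a solution can be deformed among all Yang-Baxter operators.
For racks this problem goes back to Freyd and Yetter \cite{FY}. Eisermann
introduced the cohomology that governs it and treated the non-modular case in
\cite{E1}. In \cite{E2} he obtained a quasi-diagonal normal form in every
characteristic, and asked whether it extends beyond racks
\cite[Question 8.3]{E2}.

For general solutions, the diagonal deformations are described by the
cohomology of Carter, Elhamdadi and Saito \cite{CES}, developed further by
Lebed and Vendramin \cite{LV}. More recent work on Yang-Baxter deformations
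treats braided algebras \cite{SZ} and operators coming from Lie algebras
\cite{Za}. We know of no normal form for arbitrary deformations of
set-theoretic solutions other than that for racks. This article provides one.

\subsection{Yang-Baxter deformations}

\begin{notation}[solutions]
A \emph{solution} is a set $X$ with a bijection $r$ of $X\times X$ such that
$r_1r_2r_1=r_2r_1r_2$, where $r_i$ acts on the letters $i,i+1$ of a word. Write
\[
r(x,y)=(\lambda_x(y),\rho_y(x)),\qquad r^{-1}(x,y)=(\hl_x(y),\hr_y(x)).
\]
It is a \emph{birack} if all $\lambda_x,\rho_x$ are bijective; then so are
all $\hl_x,\hr_x$. Racks are the biracks with $\lambda_x=\id$ for all $x$.
We call $Z\subset X$ \emph{regular} if $\lambda_x,\hl_x,\rho_x,\hr_x$ restrict
to permutations of $Z$ for every $x\in X$, and are permutations of $X$ for
$x\in Z$. We fix a regular subset $Z$, and \emph{for a birack we always take
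$Z=X$}.

Let $G$ be the group of permutations of $Z$ generated by all $\lambda_x,\hl_x$.
A \emph{base} is a subset $B\subset Z$ such that every non-trivial element of
$G$ moves a point of $B$. There is a finite base if $X$ or $G$ is finite, and
also if $X$ is a finitely generated rack.
\end{notation}

\begin{notation}[rings and matrices]
Let $\A$ be a commutative ring with an ideal $\m$. It is \emph{complete} if
$\A=\varprojlim\A/\m^k$. The linearization of $r$ is denoted by $c$. Operators
on $(\A X)^{\otimes n}$ are matrices, $f(\x;\y)$ being the coefficient of $\y$
in $f(\x)$, and we call $(\x;\y)\in X^n\times X^n$ an \emph{entry}. Over a
complete ring we require that, for each $\x$ and $k$, almost all $f(\x;\y)$ lie
in $\m^k$. For finite $X$ or nilpotent $\m$ these matrices are just the linear
maps.

A \emph{deformation} of $c$ is a Yang-Baxter operator $cF$ with $F\equiv\id$
modulo $\m$. A \emph{gauge transformation} is an operator $\alpha\equiv\id$ on
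$\A X$. It turns $cF$ into the \emph{equivalent} deformation
$cF^\alpha=(\alpha\otimes\alpha)^{-1}cF(\alpha\otimes\alpha)$.
\end{notation}

The following definition is the key to everything below.

\begin{definition}\label{def:main}
For a word $\x=(x_1,\dots,x_n)$ and $0\le j\le n$ put
\[
\theta_j(\x)=\lambda_{x_1}\cdots\lambda_{x_j}\,\hl_{x_{j+1}}\cdots\hl_{x_n}.
\]
Two words $\x,\y\in X^n$ are \emph{behaviourally equivalent} if $\theta_j(\x)$
and $\theta_j(\y)$ agree on $Z$ for all $j$. In this case the entry $(\x;\y)$
is \emph{quasi-diagonal}. A matrix is quasi-diagonal if it vanishes at all
other entries.
\end{definition}

Thus $\theta_j(\x)$ records how a test strand changes colour when it passes
over some of the letters and under the others. For a rack, two words are
equivalent exactly when they are equivalent letter by letter, and we recover
the notion of \cite{E2}. For an involutive birack they are equivalent exactly
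when $\lambda_{x_1}\cdots\lambda_{x_n}=\lambda_{y_1}\cdots\lambda_{y_n}$.

\begin{theorem}\label{thm:main}
Let $X$ be a solution with a finite base and let $\A$ be complete. Every
deformation of $c$ is equivalent to a deformation $cF$ with $F$
quasi-diagonal. Every gauge transformation between two such deformations is
itself quasi-diagonal.
\end{theorem}

For racks the first assertion is the main theorem of \cite{E2}. To say in what
sense Theorem \ref{thm:main} is optimal, we need some more notation.

\begin{notation}[biracks]
For a birack put $\mu_x=\lambda_x\hl_x^{-1}$. The operation $a*b=\mu_b(a)$
defines the \emph{derived rack}, and the $\mu_x$ generate a normal subgroup
$I$ of $G$. The \emph{guitar map} $J(\x)=(a_1,\dots,a_n)$, where
$a_i=\lambda_{x_1}\cdots\lambda_{x_{i-1}}(x_i)$, is a bijection of $X^n$; see
\cite{So,LYZ,LV}. The group
\[
\Gamma_n=\{(g_1,\dots,g_n)\in G^n\mid g_1I=\dots=g_nI\}
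\]
acts on the coordinates $(a_1,\dots,a_n)$, hence on words and on entries. We
call a matrix \emph{entropic} if it is quasi-diagonal and $\Gamma_n$-invariant,
which for racks is the notion of \cite{E1}. An entry is \emph{letterwise} if
$\lambda_{x_i}=\lambda_{y_i}$ and $\hl_{x_i}=\hl_{y_i}$ for all $i$.
\end{notation}

\begin{theorem}\label{thm:optimal}
Let $X$ be a finite birack.
\begin{enumerate}
\item[(a)] For each $\Gamma_2$-orbit $O$ of quasi-diagonal entries there is a
deformation over $\Q[h]/(h^2)$ that is not equivalent to any $c(\id+hf)$ with
$f$ vanishing on $O$.
\item[(b)] The literal extension of Eisermann's theorem, namely that every
deformation over every complete ring is equivalent to some $cF$ with $F$
supported on letterwise entries, holds if and only if $\mu_x=\mu_y$ implies
$\lambda_x=\lambda_y$.
\end{enumerate}
\end{theorem}

The literal extension therefore fails for every finite involutive birack whose
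$\lambda_x$ are not all equal. The two restrictions in Theorem \ref{thm:main}
cannot be dropped either. One may not test with all of $X$ in place of $Z$
(Example \ref{ex:degenerate}), and without a finite base the theorem fails
even for racks (Example \ref{ex:infinite}). For degenerate solutions we make
no claim of optimality; if $Z$ is empty the theorem says nothing.

\subsection{Yang-Baxter cohomology}

Theorem \ref{thm:main} rests on a statement about the Yang-Baxter complex
$C^*_\YB(M)$ with coefficients in an abelian group $M$.

\begin{theorem}\label{thm:homotopy}
For a solution with a finite base, the quasi-diagonal cochains form a
subcomplex $C_\Delta^*(M)$. The map $C^*_\YB(M)\to C^*_\Delta(M)$ that erases
all other entries is a homotopy inverse of the inclusion.
\end{theorem}

In the non-modular case one can go on to a complete description.

\begin{theorem}\label{thm:entropic}
Let $X$ be a finite birack and suppose that $|G|$ is invertible in $\A$.
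\begin{enumerate}
\item[(a)] For all $n$ and all $\A$-modules $M$, entropic cochains are
cocycles, and each class in $H^n_\YB(M)$ contains exactly one of them.
\item[(b)] If $\A$ is complete, every deformation is equivalent to some $cF$
with $F$ entropic, unique up to entropic gauge transformations. For entropic
$F\equiv\id$, the operator $cF$ is a deformation if and only if
$\Phi=JFJ^{-1}$ satisfies
$\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{13}\Phi_{12}$.
\item[(c)] For entropic $f$ over $\C$, there is a deformation
$c(\id+hf+\cdots)$ over $\C[\![h]\!]$ if and only if $\varphi=JfJ^{-1}$
satisfies the classical Yang-Baxter equation
\[
[\varphi_{12},\varphi_{13}]+[\varphi_{12},\varphi_{23}]
+[\varphi_{13},\varphi_{23}]=0 .
\]
\end{enumerate}
\end{theorem}

For racks, part (a) in degree $2$, and the existence statement and criterion
in (b), are due to Eisermann \cite{E1}. Part (c) uses the quantization theorem
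of Etingof and Kazhdan \cite{EK}. For finite racks in the modular case, we
express Yang-Baxter cohomology in all degrees through rack cohomology
(Proposition \ref{prop:racks}).

\subsection{How this article is organized}

Section \ref{sec:basics} sets up the complex and Section \ref{sec:qd} splits
off its quasi-diagonal part. Theorems \ref{thm:homotopy} and \ref{thm:main}
are proved in Sections \ref{sec:homotopy} and \ref{sec:complete}. Section
\ref{sec:entropic} proves Theorems \ref{thm:entropic} and \ref{thm:optimal}.
Section \ref{sec:examples} contains applications and counterexamples, and
Section \ref{sec:open} lists what remains open.

\section{Set-theoretic solutions, deformations, and cohomology}\label{sec:basics}

\subsection{Strands and faces}

Think of a word $\x\in X^n$ as $n$ coloured strands, with gaps numbered
$0,\dots,n$. Pulling strand $i$ to either end defines two bijections
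\[
r_1\cdots r_{i-1}(\x)=(a_i(\x),L_i\x),\qquad
r_{n-1}\cdots r_i(\x)=(R_i\x,b_i(\x)).
\]
We call $a_i(\x)=\lambda_{x_1}\cdots\lambda_{x_{i-1}}(x_i)$ and $b_i(\x)$ the
\emph{left} and \emph{right colour} of the strand. The faces $L_i,R_i$ satisfy
the precubical identities \cite{CES,LV}, in particular
\begin{equation}\label{eq:cubical}
R_iR_k=R_{k-1}R_i\qquad(i<k).
\end{equation}
Suppose $r(x,y)=(u,v)$. Comparing first coordinates in $r_2r_1r_2=r_1r_2r_1$,
in $r_2r_1r_2^{-1}=r_1^{-1}r_2r_1$, and in
$r_2r_1^{-1}r_2^{-1}=r_1^{-1}r_2^{-1}r_1$ gives
\begin{equation}\label{eq:three}
\lambda_x\lambda_y=\lambda_u\lambda_v,\qquad
\lambda_x\hl_y=\hl_u\lambda_v,\qquad
\hl_x\hl_y=\hl_u\hl_v .
\end{equation}
Since $v=\rho_y(x)$ and $x=\hl_u(v)$, we have $x\in Z$ if and only if
$v\in Z$; likewise for $y$ and $u$. So a strand is coloured in $Z$ everywhere
or nowhere.

\begin{lemma}\label{lem:faces}
Fix $\x$ and $i$, and let $a=a_i(\x)$, $b=b_i(\x)$. Write $k'=k$ for $k<i$ and
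$k'=k-1$ for $k\ge i$. For every strand $k\ne i$ and every gap $j$:
\begin{enumerate}
\item[(a)] $a_k(\x)=a_{k'}(R_i\x)$.
\item[(b)] $a_k(\x)$ is the image of $a_{k'}(L_i\x)$ under $\hl_a$ if $k<i$,
and under $\lambda_a$ if $k>i$.
\item[(c)] $b_k(\x)$ is the image of $b_{k'}(R_i\x)$ under $\rho_b$ if $k<i$,
and under $\hr_b$ if $k>i$.
\item[(d)] $\theta_j(\x)=\theta_{j'}(R_i\x)\,\hl_b=\hl_a\,\theta_{j'}(L_i\x)$
if $j<i$, and
$\theta_j(\x)=\theta_{j'}(R_i\x)\,\lambda_b=\lambda_a\,\theta_{j'}(L_i\x)$
if $j\ge i$.
\item[(e)] $a=\theta_{i-1}(R_i\x)(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first relation in \eqref{eq:three}, applying $r_l$ preserves the left
colour of every strand except the one that moves to the right. This gives (a).

The same relation gives (b) for $k>i$. For $k<i$ write
$L_i\x=(x_1',x_2',\dots)$, and let $u$ be the colour of strand $i$ just after
it has crossed strand $k$. Then $x_k=\hl_u(x_k')$, and the second relation
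yields
$\lambda_{x_1}\cdots\lambda_{x_{k-1}}\hl_u
=\hl_a\lambda_{x'_1}\cdots\lambda_{x'_{k-1}}$.
This proves (b), and (c) is its mirror image.

For (d), move the $i$th factor of $\theta_j(\x)$ to either end. It keeps its
type ($\lambda$ or $\hl$), and each step is one of the relations
\eqref{eq:three}, because the other factors of type $\lambda$ always precede
those of type $\hl$.

For (e), write $R_i\x=(x_1,\dots,x_{i-1},x''_i,\dots,x''_{n-1})$. Undoing the
crossings gives $x_i=\hl_{x''_i}\cdots\hl_{x''_{n-1}}(b)$.
\end{proof}

\subsection{The Yang-Baxter complex}

Let $C^n_\YB(M)$ consist of the matrices $f\colon X^n\times X^n\to M$ that are
\emph{column-finite}: for each $\x$, almost all $f(\x;\y)$ vanish. For
$1\le i\le n+1$ put
\[
R_i^*f=(c_n\cdots c_i)^{-1}(f\otimes\id)(c_n\cdots c_i),\qquad
L_i^*f=(c_1\cdots c_{i-1})^{-1}(\id\otimes f)(c_1\cdots c_{i-1}).
\]
Eisermann's coboundary \cite{E1,E2} is $d=\sum_i(-1)^{i-1}(R_i^*-L_i^*)$. It
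vanishes in degree $0$.

Faces act on an entry $w=(\x;\y)$ componentwise. Call strand $i$ of $w$
\emph{left-matched} if $a_i(\x)=a_i(\y)$, and \emph{right-matched} if
$b_i(\x)=b_i(\y)$. Then
\begin{equation}\label{eq:d}
(df)(w)=\sum_{i\text{ right-matched}}(-1)^{i-1}f(R_iw)
-\sum_{i\text{ left-matched}}(-1)^{i-1}f(L_iw).
\end{equation}
Over a ring, $R_i^*$ and $L_i^*$ are algebra homomorphisms. Collecting the
factors $c_i$ on the left, one sees that $cF$ satisfies the Yang-Baxter
equation if and only if
\begin{equation}\label{eq:YB}
R_1^*F\cdot L_2^*F\cdot R_3^*F=L_3^*F\cdot R_2^*F\cdot L_1^*F ,
\end{equation}
and that gauge transformations act by
\begin{equation}\label{eq:gauge}
R_1^*\alpha\cdot L_2^*\alpha\cdot F^\alpha=F\cdot R_2^*\alpha\cdot L_1^*\alpha .
\end{equation}
To first order in $F=\id+f$ and $\alpha=\id+g$, these read $df=0$ and
$F^\alpha=F-dg$.

\section{Quasi-diagonal deformations}\label{sec:qd}

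The \emph{defect} of an entry $w=(\x;\y)$ at the gap $j$ is the permutation
\[
\phi_j(w)=\theta_j(\y)|_Z\circ(\theta_j(\x)|_Z)^{-1}\in G .
\]
So $w$ is quasi-diagonal if and only if all its defects are trivial. Lemma
\ref{lem:faces}(d) immediately gives the following.

\begin{lemma}\label{lem:defect}
If strand $i$ of $w$ is right-matched, then $\phi_j(w)=\phi_{j'}(R_iw)$ for
all $j$. If it is left-matched, then $\phi_j(w)$ is conjugate to
$\phi_{j'}(L_iw)$ for all $j$. \qed
\end{lemma}

Let $C_\perp^n$ consist of the cochains vanishing at all quasi-diagonal
entries.

\begin{proposition}\label{prop:split}
We have $C_\YB^*=C_\Delta^*\oplus C_\perp^*$, and both summands are stable
under all $R_i^*$ and $L_i^*$. Over a ring, $C_\Delta^n$ is a unital
subalgebra.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:defect}, each face occurring in \eqref{eq:d} is
quasi-diagonal if and only if $w$ is. The last claim holds because behavioural
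equivalence is an equivalence relation.
\end{proof}

For a birack, Lemma \ref{lem:faces}(d) with $i=j$, resp.\ $i=j=n=2$, gives
\begin{equation}\label{eq:mu}
\theta_j(\x)\,\theta_{j-1}(\x)^{-1}=\mu_{a_j(\x)},\qquad
\lambda_x\mu_y\lambda_x^{-1}=\mu_{\lambda_x(y)} .
\end{equation}

\section{Constructing a homotopy retraction}\label{sec:homotopy}

We must show that $C_\perp^*$ is contractible. As in \cite{E2}, the homotopy
inserts a strand that is matched at one end only. The filtration by position
used there relies on a strand keeping its colour when pulled to the left,
which is special to racks. We filter instead by the number of left-matched
strands. In this section all entries are non-quasi-diagonal.

\subsection{A filtration by weight}

The \emph{weight} of an entry is its number of left-matched strands. Call a
strand \emph{free} if it is right-matched but not left-matched. Split
$d=d'+d''$, where
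\[
(d'f)(w)=\sum_{i\text{ free}}(-1)^{i-1}f(R_iw).
\]
Each term of $d''$ removes a left-matched strand. By Lemma
\ref{lem:faces}(a,b), no unmatched strand becomes left-matched in the process.
Hence $(d''f)(w)$ only involves values of $f$ at entries of smaller weight
than $w$.

\subsection{Inserting a strand}

Fix a finite base $B$, and choose for each $\phi\in G\smallsetminus\{1\}$ a
point $p(\phi)\in B$ moved by $\phi$. Given $w=(\x;\y)$, let $k=k(w)$ be the
first gap with a non-trivial defect. Put $\phi=\phi_k(w)$ and $p=p(\phi)$, and
let $z\in Z$ satisfy $\theta_k(\x)(z)=p$. Define $w^+$ as the unique entry
with $R_{k+1}w^+=w$ whose strand $k+1$ has right colours $(z,z)$.

By Lemma \ref{lem:faces}(e) the new strand has left colours $(p,\phi(p))$, so
it is free. By Lemma \ref{lem:faces}(a), $w^+$ has the same weight as $w$.
Define
\[
s\colon C_\perp^{n+1}\to C_\perp^n,\qquad (sf)(w)=(-1)^{k(w)}f(w^+).
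\]
This preserves column-finiteness. Indeed, for fixed $\x$ the first word of
$w^+$ depends only on $k$ and $p\in B$, and $\y$ can be recovered from $k$ and
the second word of $w^+$.

\begin{lemma}\label{lem:contract}
On $C_\perp^*$ we have $sd'+d's=\id$.
\end{lemma}

\begin{proof}
Strand $i$ of $w$ becomes strand $\tilde\imath$ of $w^+$, where
$\tilde\imath=i$ for $i\le k$ and $\tilde\imath=i+1$ for $i>k$. Its left
colours are unchanged. By Lemma \ref{lem:faces}(c), its two right colours are
both transformed by $\rho_z$ or both by $\hr_z$, and these maps are injective
because $z\in Z$. So $\tilde\imath$ is free in $w^+$ if and only if $i$ is
free in $w$.

Let $i$ be free in $w$. By Lemma \ref{lem:defect} we have
$\phi_{i-1}(w)=\phi_i(w)$, so $i\ne k$. By the same lemma, the first
non-trivial defect of $R_iw$ is again $\phi$. It occurs at the gap $k'$, which
is $k-1$ for $i<k$ and $k$ for $i>k$. We claim that
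\begin{equation}\label{eq:commute}
R_{\tilde\imath}\,w^+=(R_iw)^+ .
\end{equation}
In the entry on the left, the new strand has position $k'+1$, and
$R_{k'+1}R_{\tilde\imath}w^+=R_iw$ by \eqref{eq:cubical}. This strand still
has left colours $(p,\phi(p))$, so its right colours $z_1,z_2$ lie in $Z$.
Lemma \ref{lem:faces}(e) gives
\[
\theta_{k'}(R_i\x)(z_1)=p,\qquad \theta_{k'}(R_i\y)(z_2)=\phi(p).
\]
Since $\phi=\phi_{k'}(R_iw)$, it follows that $z_1=z_2$, and that this is the
colour prescribed in the definition of $(R_iw)^+$. This proves
\eqref{eq:commute}.

The new strand contributes $f(w)$ to $(sd'f)(w)$. We obtain
\[
(sd'f+d'sf)(w)=f(w)+\sum_{i\text{ free in }w}
\bigl[(-1)^{k+\tilde\imath-1}+(-1)^{k'+i-1}\bigr]f\bigl((R_iw)^+\bigr).
\]
Every bracket vanishes, since $(\tilde\imath,k')$ is either $(i,k-1)$ or
$(i+1,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
By Lemma \ref{lem:contract}, $sd+ds=\id+N$ with $N=sd''+d''s$. The value
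$(Nf)(w)$ only involves entries of smaller weight than $w$, so $N^{n+1}=0$ on
$C_\perp^n$. Thus $\id+N$ is an automorphism of the complex $C_\perp^*$, and
$S=s(\id+N)^{-1}$ satisfies $dS+Sd=\id$. Extend $S$ by zero on $C_\Delta^*$.
If $\pi$ is the projection onto $C_\Delta^*$, then
\begin{equation}\label{eq:SDR}
\id-\pi=dS+Sd,\qquad S\pi=0 .
\end{equation}
This is the required homotopy.
\end{proof}

Note that each entry of $Sf$ is a finite integral combination of entries of
$f$, given by a formula that does not depend on $M$.

\section{From infinitesimal to complete deformations}\label{sec:complete}

Let $\A$ be complete and put $C^n=\varprojlim C^n_\YB(\A/\m^k)$. We formulate
the inductive argument of \cite{E1,E2} so that it can be used twice, and add a
uniqueness statement.

\begin{lemma}\label{lem:complete}
Let $\pi$ be an idempotent cochain map of $C^*$ and $S$ a homotopy satisfying
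\eqref{eq:SDR}, both additive and compatible with congruences modulo each
$\m^k$. Suppose that each $P^n=\pi(C^n)$ is a unital subalgebra, and that
$P^*$ is stable under all $R_i^*$ and $L_i^*$. Then every deformation is
equivalent to some $cF$ with $F\in P^2$. If $F$ and $F^\alpha$ both lie in
$P^2$, then $\alpha\in P^1$.
\end{lemma}

\begin{proof}
Let $cF$ be a deformation and suppose that $f=F-\pi F$ vanishes modulo $\m^k$.
This is true for $k=1$, since $\pi F\equiv\id$ modulo $\m$. Substitute
$F=\pi F+f$ in \eqref{eq:YB} and calculate modulo $\m^{k+1}$. The difference
of the two sides becomes the sum of $df$ and an element of $P^3$. Applying $S$
gives $Sdf\equiv0$, hence $f=(\id-\pi)f\equiv dSf$. For $\alpha_k=\id+Sf$,
equation \eqref{eq:gauge} now gives
\[
F^{\alpha_k}\equiv F-dSf\equiv\pi F\pmod{\m^{k+1}} .
\]
Replace $F$ by $F^{\alpha_k}$ and continue. As $\alpha_k\equiv\id$ modulo
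$\m^k$, the product $\alpha_1\alpha_2\cdots$ converges, and it carries the
original $F$ into $P^2$.

Now let $F,F^\alpha\in P^2$, and suppose that $g=\alpha-\pi\alpha$ vanishes
modulo $\m^k$. Substituting $\alpha=\pi\alpha+g$ in \eqref{eq:gauge} shows
that $dg$ is congruent modulo $\m^{k+1}$ to an element of $P^2$. Since $d$
vanishes in degree $0$, we get $g=Sdg\equiv0$ modulo $\m^{k+1}$. By induction
$g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:complete} to the maps $\pi$ and $S$ of Section
\ref{sec:homotopy}. Its hypotheses hold by Proposition \ref{prop:split}.
\end{proof}

\begin{corollary}
Let $X$ be a birack with a finite base such that $x\mapsto\mu_x$ is injective.
Over any complete ring, the equivalence classes of deformations correspond
bijectively to the cohomology group $H^2(X;1+\m)$ of \cite{CES}.
\end{corollary}

\begin{proof}
By \eqref{eq:mu}, equivalent words have the same left colours, so they are
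equal. Thus quasi-diagonal means diagonal. For diagonal $F$ and $\alpha$,
equations \eqref{eq:YB} and \eqref{eq:gauge} are the cocycle and coboundary
conditions, written multiplicatively.
\end{proof}

\section{Entropic deformations}\label{sec:entropic}

In this section $X$ is a finite birack, and $E^n$ denotes the entropic
cochains. We use the coordinates given by $J$, so that an entry is a word
$w=(w_1,\dots,w_n)$ in the pairs $w_i=(a_i(\x),a_i(\y))$. We write $w_{<i}$
and $w_{>i}$ for the subwords before and after position $i$.

\subsection{The quasi-diagonal complex in guitar coordinates}

Let $f$ be quasi-diagonal. If $R_iw$ is quasi-diagonal, then by Lemma
\ref{lem:faces}(e) strand $i$ is right-matched exactly when it is
left-matched. Hence $R_i^*f$ and $L_i^*f$ vanish at $w$ unless $w_i=(a,a)$ for
some $a$, and in that case Lemma \ref{lem:faces}(a,b) gives
\begin{equation}\label{eq:guitar}
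(R_i^*f)(w)=f(w_{<i},w_{>i}),\qquad
(L_i^*f)(w)=f(\hl_a^{-1}w_{<i},\lambda_a^{-1}w_{>i}).
\end{equation}
Since $\hl_aI=\lambda_aI$, we conclude:
\begin{equation}\label{eq:legs}
\text{on $E^n$, both $R_i^*$ and $L_i^*$ insert an identity factor at
position $i$.}
\end{equation}
So $d$ vanishes on $E^*$, and the subalgebras $E^n$ are stable under all
$R_i^*,L_i^*$.

Let $\G\subset G\times G$ be generated by the elements
$\bar x=(\lambda_x,\hl_x)$. An element $g=(g',g'')$ acts on $X$ through $g'$.
We use the skew brace structure of $\G$, see \cite[Theorem 3.11]{Ba} and
\cite[\S1]{CJKVV}. Namely, $\G$ has a second group law $+$, and the group
$\Sigma=(\G,+)$ is generated by the $\bar x$. Moreover $\G$ acts on $\Sigma$
by automorphisms $t\mapsto g\cdot t$, and
\begin{equation}\label{eq:brace}
gt=g+g\cdot t,\qquad g\cdot\bar x=\overline{g(x)},\qquad
-\bar b+\bar a+\bar b=\overline{a*b}.
\end{equation}
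Put $\nu(g)=g'g''^{-1}$. By \eqref{eq:mu} and \eqref{eq:brace} we have
$\nu(g+\bar a)=\mu_a\nu(g)$. So $\Sigma$ acts on $X$ on the right, with image
$I$, and $\bar a$ acts by $x\mapsto x*a$.

Let $\Delta=\{(a,a')\mid\mu_a=\mu_{a'}\}$, and for $(a,a')\in\Delta$ put
$\deg(a,a')=-\bar a+\bar a'$. By \eqref{eq:brace} this element is central in
$\Sigma$, it is $I$-invariant, and $\deg g(u)=g\cdot\deg u$. The degree of a
word in $\Delta$ is the sum of the degrees of its letters. Now
\[
(\theta_n(\x),\theta_0(\x))=\bar x_1\cdots\bar x_n=\bar a_1+\dots+\bar a_n .
\]
Together with \eqref{eq:mu}, this shows that
\begin{equation}\label{eq:degree}
\text{$w$ is quasi-diagonal}\iff w\in\Delta^n\text{ and }\deg w=0 .
\end{equation}
In particular the set of quasi-diagonal entries is $\Gamma_n$-stable. The
entry $w$ is letterwise if and only if each $w_i$ lies in $\Delta$ and has
degree $0$.

\subsection{An auxiliary complex}

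Let $\K$ be a field in which $|G|$, and hence $|\Sigma|$, is invertible. For a
left $\K\Sigma$-module $M$ put $K^n(M)=\Map(\Delta^n,M)$ and
\[
(d_M\psi)(w)=\sum_{i\,:\,w_i=(a,a)}(-1)^{i-1}
\bigl[\psi(w_{<i},w_{>i})-\bar a\,\psi(w_{<i}*a,w_{>i})\bigr].
\]
The usual cancellation for rack complexes shows that this is a complex, and it
is functorial in $M$.

\begin{lemma}\label{lem:K}
The inclusion of $\Map((\Delta/I)^n,M^\Sigma)$ into the cocycles induces an
isomorphism onto $H^n(K^*(M))$.
\end{lemma}

\begin{proof}
Give $M'=\Map(\Delta,M)$ the action $(t\psi)(u)=t\,\psi(u\cdot t)$. Define
$\eta\colon M\to M'$ by $\eta(m)(a,a)=m-\bar am$, and $\eta(m)(a,a')=0$ for
$a\ne a'$. By \eqref{eq:brace} the map $\eta$ is equivariant, and its kernel
is $M^\Sigma$. Absorbing the first variable identifies $K^{n+1}(M)$ with
$K^n(M')$, and then $d_M=\eta_*-d_{M'}$.

Suppose that $M^\Sigma=0$. By Maschke's theorem $\eta$ has an equivariant left
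inverse $\sigma$. Then
$\sigma_*d_M=\id-\sigma_*d_{M'}=\id-d_M\sigma_*$, so $K^*(M)$ is contractible.

Using Maschke's theorem again, we may therefore assume $M=M^\Sigma$. Then
$\eta=0$, so $H^0(K^*(M))=M$ and $H^n(K^*(M))=H^{n-1}(K^*(M'))$ for $n\ge1$.
Since $(M')^\Sigma=\Map(\Delta/I,M)$, the lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:entropic}
Over $\K$ the inclusion $E^*\subset C_\YB^*$ is an isomorphism on cohomology.
With any coefficients, the values of a coboundary on a $\Gamma_n$-orbit of
quasi-diagonal entries add up to zero.
\end{lemma}

\begin{proof}
Take $M=\Map(\Sigma,\K)$, with $\Sigma$ acting by right translation. Then
$K^n(M)$ consists of the functions on $\Sigma\times\Delta^n$, and the two
terms of $d_M$ at position $i$ evaluate $\psi$ at
\begin{equation}\label{eq:cover}
(t,w_{<i},w_{>i})\qquad\text{and}\qquad(t+\bar a,\,w_{<i}*a,\,w_{>i}).
\end{equation}
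The action $g(t,w)=(gt,g(w))$ of $\G$ commutes with $d_M$, by \eqref{eq:mu}
and \eqref{eq:brace}. The invariant functions are those of the form
$\psi(t,w)=f(t^{-1}w)$. For $a_0=t^{-1}(a)$ we have $t+\bar a=t\bar a_0$ and
$t^{-1}(u*a)=\mu_{a_0}(t^{-1}u)$. So the value of $\psi$ at the second point
in \eqref{eq:cover} is
\[
f(\hl_{a_0}^{-1}t^{-1}w_{<i},\,\lambda_{a_0}^{-1}t^{-1}w_{>i}),
\]
in agreement with \eqref{eq:guitar}.

By \eqref{eq:degree}, this identifies $C_\Delta^*$ with the image of two
commuting idempotent cochain maps of $K^*(M)$: averaging over $\G$, and
restriction to words of degree $0$. Both preserve the space of functions that
are $I^n$-invariant and independent of $t$. The part of this space lying in
$C_\Delta^n$ is $E^n$, because $\Gamma_n$ is generated by $I^n$ and the
diagonal action of the $\lambda_x$. The first claim now follows from Lemma
\ref{lem:K} and Theorem \ref{thm:homotopy}.

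The second claim is an identity with integer coefficients, so we may check it
over $\Q$, and for $df$ with $f$ quasi-diagonal. Let $O$ be an orbit and let
$\psi$ correspond to $f$. Then $|\Sigma|\sum_{w\in O}(df)(w)$ is the sum of
$d_M\psi$ over $\Sigma\times O$. For fixed $i$ and $w_i=(a,a)$, the
substitution $(t,w_{<i})\mapsto(t+\bar a,w_{<i}*a)$ is a bijection preserving
membership in $\Sigma\times O$. So the two terms \eqref{eq:cover} have equal
sums and cancel.
\end{proof}

\subsection{Proofs of the classification results}

\begin{proof}[Proof of Theorem \ref{thm:entropic}]
Work first over $\Lambda=\Z[1/|G|]$. Let $\pi$ erase the non-quasi-diagonal
entries and then average over $\Gamma_n$. This is a projection onto $E^n$,
with $d\pi=0$ by \eqref{eq:legs} and $\pi d=0$ by Lemma \ref{lem:entropic}.
Thus $\ker\pi$ is a complex of finitely generated free $\Lambda$-modules. By
Lemma \ref{lem:entropic} it is acyclic modulo every prime of $\Lambda$. As
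$\Lambda$ is a principal ideal domain, it is acyclic, and hence contractible.
This provides a homotopy $S$ over $\Lambda$ satisfying \eqref{eq:SDR}.

Tensoring with $M$ proves (a). Lemma \ref{lem:complete} proves the first
assertion of (b), and the second follows from \eqref{eq:YB} and
\eqref{eq:legs}.

For (c), suppose that a deformation $c(\id+hf+\cdots)$ exists. By (b) it is
equivalent to an entropic one, whose linear term is still $f$ by (a). The
coefficient of $h^2$ in the equation for $\Phi$ is the classical Yang-Baxter
equation.

Conversely, let $\mathcal B$ be the algebra of $I$-invariant complex matrices
supported on $\Delta$. It is graded by $\deg$, so the characters of the centre
of $\Sigma$ act on $\mathcal B$ by automorphisms. So do the $\lambda_x$, by
conjugation. By \eqref{eq:degree}, $E^2$ is the subalgebra of
$\mathcal B\otimes\mathcal B$ fixed by the diagonal action of all these
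automorphisms. We now use the following theorem of Etingof and Kazhdan
\cite{EK}. To every solution $\varphi\in\mathcal B\otimes\mathcal B$ of the
classical Yang-Baxter equation in an associative algebra of characteristic $0$
one can assign, functorially in $(\mathcal B,\varphi)$, a solution
$\Phi=1+h\varphi+\cdots$ of
$\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{13}\Phi_{12}$. By functoriality,
$\Phi$ is fixed by every automorphism that fixes $\varphi$. Hence $\Phi$ is
entropic, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The characteristic function of $O$ is entropic, so it is a cocycle. By Lemma
\ref{lem:entropic}, the values on $O$ of any cohomologous cocycle add up to
$|O|\ne0$. This proves (a).

The condition in (b) says that every element of $\Delta$ has degree $0$. If it
holds, then quasi-diagonal entries are letterwise and Theorem \ref{thm:main}
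applies. If $\deg(a,a')\ne0$, then the orbit of $((a,a'),(a',a))$ is
quasi-diagonal and contains no letterwise entry, and (a) applies.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\begin{example}[Betti numbers]
The diagonal cochains form a direct summand of $C_\YB^*$, which is the complex
of \cite{CES}. Let $X$ be a finite birack and $\K$ a field in which $|G|$ is
invertible. By Theorem \ref{thm:entropic}(a), $\dim H^n(X;\K)$ is the number
of $G$-orbits on $(X/I)^n$. For racks this is the formula of Etingof and
Gra\~na \cite{EG}. For the cyclic biquandle of order $m$ it gives $m^{n-1}$
for $n\ge1$; compare \cite{LWY}.
\end{example}

Involutive biracks are Drinfel'd twists of the transposition $\tau$, see for
instance \cite{Do}. It is natural to ask which of them share its deformation
to a Hecke operator. The answer is the class of \emph{$2$-reductive} solutions
\cite{JPZ}, defined by the identity $\lambda_{\lambda_x(y)}=\lambda_y$.

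\begin{proposition}\label{prop:hecke}
A finite involutive birack has a deformation $\tilde c$ over $\C[\![h]\!]$
with $\tilde c-\tilde c^{-1}=h\id$ if and only if it is $2$-reductive.
\end{proposition}

\begin{proof}
Here $I$ is trivial, $\Sigma$ is abelian, and $JcJ^{-1}=\tau$. Let
$W\subset GL(\C X)$ be the finite group generated by the $\lambda_x$ and the
diagonal matrices $(\chi(\bar x))_{x\in X}$, for all characters $\chi$ of
$\Sigma$. By \eqref{eq:degree}, in guitar coordinates $E^2$ is the commutant
of the diagonal action of $W$.

The $\lambda_x$ commute with these diagonal matrices if and only if $X$ is
$2$-reductive. In that case they also commute with each other: if
$r(x,y)=(u,v)$, then $u=\lambda_x(y)$ and $x=\lambda_u(v)$, so
$\lambda_x\lambda_y=\lambda_u\lambda_v=\lambda_y\lambda_x$. Thus $W$ is
abelian if and only if $X$ is $2$-reductive.

If $W$ is abelian, diagonalize it. In the resulting basis take Jimbo's Hecke
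operator $\check R_q$ \cite{Ji}, with $q\equiv1$ and $q-q^{-1}=h$. It deforms
$\tau$ and commutes with $D\otimes D$ for all diagonal $D$. By Theorem
\ref{thm:entropic}(b), $\tilde c=J^{-1}\check R_qJ$ is as required.

Conversely, let $\tilde c$ be given and let $m=|X|\ge2$. By Theorem
\ref{thm:entropic} we may assume
$J\tilde cJ^{-1}=\tau(\id+h\varphi+\cdots)$, where
$\varphi=\sum\varphi'\otimes\varphi''$ is a $W$-invariant solution of the
classical Yang-Baxter equation. The Hecke relation gives
$\varphi+\varphi_{21}=\tau$. By the Belavin--Drinfel'd classification
\cite{BD}, the image of $\varphi$ in $\mathfrak{sl}_m^{\otimes2}$ is, for a
suitable choice of Cartan subalgebra $\mathfrak h$ and positive roots,
\[
\varphi_0+\sum_{\alpha>0}e_{-\alpha}\otimes e_\alpha
+\sum_{\alpha\prec\beta}e_{-\alpha}\wedge e_\beta .
\]
Here $\varphi_0\in\mathfrak h\otimes\mathfrak h$, and the last sum runs over
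certain pairs of distinct positive roots of equal height. For such a pair
$[e_{-\alpha},e_\beta]=0$. Hence
$\sum[\varphi',\varphi'']=\sum_{\alpha>0}[e_{-\alpha},e_\alpha]$, which has
the distinct eigenvalues $1-m,3-m,\dots,m-1$. This matrix commutes with $W$,
so $W$ is abelian.
\end{proof}

For racks, the modular case can also be calculated in all degrees. The
argument is similar in spirit to the K\"unneth-type formula of Przytycki and
Putyra \cite{PP} for degenerate rack homology.

\begin{proposition}\label{prop:racks}
Let $X$ be a finite rack, $\K$ any field, and
$\Delta^\circ=\{(a,a')\in\Delta\mid a\ne a'\}$. Let $P_X(t)$ and $P_\circ(t)$
be the Poincar\'e series of the rack homology of $X$ with coefficients in $\K$
and in the permutation module $\K\Delta^\circ$. Then
\[
\sum_{n\ge0}\dim H^n_\YB(\K)\,t^n=\frac{P_X(t)}{1-tP_\circ(t)} .
\]
\end{proposition}

\begin{proof}
The chain complex $C$ dual to $C_\Delta^*$ is spanned by the words in the rack
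$\Delta$. Its boundary is $\sum(-1)^{i-1}(R_i-L_i)$, summed over the positions
of diagonal letters. It splits as $C=C^X\oplus C'$, where $C^X$ is the rack
complex of $X$ and $C'$ is spanned by the words having a letter in
$\Delta^\circ$. Let $C^\circ\subset C'$ be spanned by the words in which only
the first letter lies in $\Delta^\circ$. This is the rack complex with
coefficients in $\K\Delta^\circ$, shifted by one.

For a word $w$ in $C'$ whose last non-diagonal letter has position $l$, put
\[
\Psi(w)=\sum_T\varepsilon(T)\,R_{T^c}w\otimes L_Tw\ \in\ C\otimes C^\circ .
\]
Here $T$ runs over the sets of positions that contain $1,\dots,l-1$ but not
$l$. The operators $R_{T^c}$ and $L_T$ remove the indicated positions by right
and left faces, and $\varepsilon(T)$ is the sign of the shuffle $(T,T^c)$.
This is a partial sum of the cubical diagonal that underlies the cup product
in rack cohomology, see \cite{CFLM}.

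We check, one diagonal position $i$ at a time, that $\Psi$ is a chain map. For
$i<l$ the faces $R_i,L_i$ change only $w_{<l}$. This subword is a prefix of
the first factor and does not affect the second, so they commute with $\Psi$.
For $i>l$, the face $R_i$ of the first factor for $T\ni i$ cancels the face
$L_i$ of the second factor for $T\smallsetminus\{i\}$. The remaining terms,
$L_i$ on the first factor and $R_i$ on the second, add up to
$(-1)^{i-1}\Psi(R_iw-L_iw)$.

Finally, $\Psi(w)$ is $w_{<l}\otimes(w_l,w_{>l})$ plus terms with a longer
first factor. So $\Psi$ is an isomorphism $C'\cong C\otimes C^\circ$. By the
K\"unneth formula and Theorem \ref{thm:homotopy}, the series $P$ that we want
satisfies $P=P_X+tPP_\circ$.
\end{proof}

\begin{example}[dihedral quandle of order $4$]
Here $\Delta^\circ\cong X$ as a $G$-set, so $tP_\circ=P_X-1$ and the series is
$P_X/(2-P_X)$. In characteristic $2$ one has $P_X=1+2t+6t^2+\cdots$ by
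\cite{LN}, which gives $1+4t+20t^2+\cdots$. This explains the dimension $20$
found by computer in \cite[\S7]{E2}.
\end{example}

The last two examples show that the restrictions in Theorem \ref{thm:main} are
needed. In both we take $\A=\K[h]/(h^2)$ for a field $\K$.

\begin{example}[testing with non-regular colours]\label{ex:degenerate}
Let $X=\{x,y,p\}$. Let $r$ exchange $(u,p)$ and $(p,u)$ for $u\in\{x,y\}$, and
fix all other pairs. This is a degenerate involutive solution. For any
automorphism $U$ of $\A\{x,y\}$, modify $c$ by
\[
u\otimes p\mapsto p\otimes Uu,\qquad p\otimes u\mapsto U^{-1}u\otimes p .
\]
The result satisfies the Yang-Baxter equation, as one checks on the eight
patterns of positions of $p$ in a triple. Take $Ux=x+hy$ and $Uy=y$. Then
$F(x,p;y,p)=h$. For every $1$-cochain $g$ we have
\[
(dg)(x,p;y,p)=g(x;y)-g(x;y)=0,
\]
so no gauge transformation changes this entry. However,
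$\theta_j(x,p)=\lambda_x$ and $\theta_j(y,p)=\lambda_y$ differ on $X$. Hence
Theorem \ref{thm:main} is false if $Z$ is replaced by $X$ in Definition
\ref{def:main}.
\end{example}

\begin{example}[a rack without a finite base]\label{ex:infinite}
Let $X=\{e\}\cup\{t_k,p_k,q_k\mid k\ge1\}$. Let $t_k$ act by exchanging $p_k$
and $q_k$, and let all other elements act trivially. This is a quandle. Let
$g$ be the matrix with $g(e;t_k)=1$ for all $k$ and all other entries zero. It
is not column-finite, but the cocycle $f=dg$ given by \eqref{eq:d} is:
\[
f(p_k\otimes e)=(q_k-p_k)\otimes t_k,\qquad
f(q_k\otimes e)=(p_k-q_k)\otimes t_k ,
\]
and $f$ kills all other basis vectors. So $c(\id+hf)$ is a deformation. The
entry $(p_k,e;q_k,t_k)$ is not quasi-diagonal, and for every $1$-cochain $g'$
the value of $dg'$ at this entry is $g'(e;t_k)$. To make $f-dg'$
quasi-diagonal we would need $g'(e;t_k)=1$ for all $k$, which no linear map
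$g'$ satisfies. So Theorem 1.1 of \cite{E2}, which the arXiv version states
for arbitrary racks, also requires a finiteness hypothesis.
\end{example}

\section{Open questions}\label{sec:open}

\subsection{Degenerate solutions}

Theorem \ref{thm:main} only uses the regular part of a solution.

\begin{question}
Is there an analogue of Theorem \ref{thm:optimal} for finite degenerate
solutions, in particular for those with no non-empty regular subset?
\end{question}

\subsection{The modular case}

Over $\C$, Theorem \ref{thm:entropic}(c) decides which infinitesimal
deformations of a finite birack can be integrated. In positive characteristic
we only have the normal form.

\begin{question}
Which classes in $H^2_\YB$ can be integrated over $\mathbb F_p[\![h]\!]$ or
$\Z_p$? Does Proposition \ref{prop:racks} have a counterpart for biracks?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} D. Bachiller, \emph{Solutions of the Yang--Baxter equation
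associated to skew left braces, with applications to racks}, J. Knot Theory
Ramifications \textbf{27} (2018), 1850055.

\bibitem{BD} A. A. Belavin and V. G. Drinfel'd, \emph{Triangle equations and
simple Lie algebras}, Soviet Sci. Rev. Sect. C \textbf{4} (1984), 93--165.

\bibitem{CES} J. S. Carter, M. Elhamdadi, and M. Saito, \emph{Homology theory
for the set-theoretic Yang--Baxter equation and knot invariants from
generalizations of quandles}, Fund. Math. \textbf{184} (2004), 31--54.

\bibitem{CJKVV} F. Ced\'o, E. Jespers, \L. Kubat, A. Van Antwerpen, and
C. Verwimp, \emph{On various types of nilpotency of the structure monoid and
group of a set-theoretic solution of the Yang--Baxter equation},
arXiv:2011.01724.

\bibitem{CFLM} S. Covez, M. Farinati, V. Lebed, and D. Manchon,
\emph{Bialgebraic approach to rack cohomology}, Algebr. Geom. Topol.
\textbf{23} (2023), 1551--1582.

\bibitem{Do} A. Doikou, \emph{Set theoretic Yang--Baxter equation, braces and
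Drinfeld twists}, arXiv:2102.13591.

\bibitem{Dr} V. G. Drinfel'd, \emph{On some unsolved problems in quantum group
theory}, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 1--8.

\bibitem{E1} M. Eisermann, \emph{Yang-Baxter deformations of quandles and
racks}, Algebr. Geom. Topol. \textbf{5} (2005), 537--562.

\bibitem{E2} M. Eisermann, \emph{Yang-Baxter deformations and rack
cohomology}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5113--5138.
Numbered references are to arXiv:0808.0108.

\bibitem{EG} P. Etingof and M. Gra\~na, \emph{On rack cohomology}, J. Pure
Appl. Algebra \textbf{177} (2003), 49--59.

\bibitem{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras,
I}, Selecta Math. \textbf{2} (1996), 1--41; arXiv:q-alg/9506005.

\bibitem{ESS} P. Etingof, T. Schedler, and A. Soloviev, \emph{Set-theoretical
solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100}
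(1999), 169--209.

\bibitem{FY} P. J. Freyd and D. N. Yetter, \emph{Braided compact closed
categories with applications to low dimensional topology}, Adv. Math.
\textbf{77} (1989), 156--182.

\bibitem{JPZ} P. Jedli\v cka, A. Pilitowska, and A. Zamojska-Dzienio,
\emph{The construction of multipermutation solutions of the Yang--Baxter
equation of level 2}, arXiv:1901.01471.

\bibitem{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke
algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986),
247--252.

\bibitem{LV} V. Lebed and L. Vendramin, \emph{Homology of left non-degenerate
set-theoretic solutions to the Yang--Baxter equation}, Adv. Math.
\textbf{304} (2017), 1219--1261.

\bibitem{LWY} M. Liang, X. Wang, and S. Y. Yang, \emph{Set-theoretic
Yang--Baxter cohomology of cyclic biquandles}, arXiv:2108.03019.

\bibitem{LN} R. A. Litherland and S. Nelson, \emph{The Betti numbers of some
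finite racks}, J. Pure Appl. Algebra \textbf{178} (2003), 187--202.

\bibitem{LYZ} J.-H. Lu, M. Yan, and Y.-C. Zhu, \emph{On the set-theoretical
Yang--Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem{PP} J. H. Przytycki and K. K. Putyra, \emph{The degenerate
distributive complex is degenerate}, Eur. J. Math. \textbf{2} (2016),
993--1012.

\bibitem{SZ} M. Saito and E. Zappala, \emph{Yang--Baxter Hochschild
cohomology}, arXiv:2305.04173.

\bibitem{So} A. Soloviev, \emph{Non-unitary set-theoretical solutions to the
quantum Yang--Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.

\bibitem{Za} E. Zappala, \emph{Perturbative expansion of Yang--Baxter
operators}, Publ. Res. Inst. Math. Sci. \textbf{61} (2025), 805--826.

\end{thebibliography}

\end{document}
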